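# The geometric Bockstein sequence without normal bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Deeley's theorem that Baum–Douglas $K$-homology and its analogue built from spin$^c$ $\mathbb Z/k$-manifolds fit into a Bockstein exact sequence. For a closed spin$^c$ manifold, the topological index identifies this sequence with the $K$-theory sequence of a pair of spaces. Every finite complex is a retract of such a manifold.

## 1. The theorem and earlier work

Fix $k\ge1$. For $n\in\mathbb Z/2$, let $K_n(X)$ be the geometric $K$-homology of Baum and Douglas [BD], and let $K_n(X;\mathbb Z/k)$ be Deeley's version with $\mathbb Z/k$-manifolds as cycles. Section 2 recalls the definitions.

**Theorem 1** (Deeley [D1, Theorem 2.20]). *For every finite CW complex $X$, the six-term sequence*
$$\cdots\to K_n(X)\xrightarrow{\,k\,}K_n(X)\xrightarrow{\,r\,}K_n(X;\mathbb Z/k)\xrightarrow{\,\delta\,}K_{n-1}(X)\xrightarrow{\,k\,}\cdots$$
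*is exact. Here $r$ regards a manifold as a $\mathbb Z/k$-manifold, and $\delta$ restricts a cycle to its singular set.*

**The known proof.** The difficulty is that a cycle representing zero need not be a boundary. Deeley overcomes it with the normal bordism method of Jakob [J] and Raven [R], in four stages.

1. He passes to a second model of both groups, with different cycles and relations.
2. He quotes Raven's theorem that an ordinary cycle represents zero exactly when its modification by some normal bundle bounds.
3. He develops the $\mathbb Z/k$ analogue of that theorem. This takes a lemma on iterated modifications, stable uniqueness of normal bundles, and three further propositions.
4. He checks the six inclusions between kernels and images separately.

The reduction in stage 1 and the proof of the first lemma in stage 3 are left to the reader. The later generalization [D3] and the related exact sequence in [DG] also use normal bordism. I know of no other proof of Theorem 1.

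**What is new.** The proof below needs none of these four stages. It shows directly, by one argument for both groups, that the topological index is bijective over a closed spin$^c$ manifold (Proposition 4). Exactness at all six places follows at once. This reverses the order of [D1, D2, D4], where index maps are shown to be bijective by applying the five lemma to a sequence already known to be exact.

The inputs are textbook differential topology and topological $K$-theory. No result of [D1] or [R] is used. We also do not assume that $K_*$ is a homology theory or that it agrees with analytic $K$-homology.

**Credit.** The index construction is that of Atiyah and Singer [AS]. Its $\mathbb Z/k$ form, including the space $H$ below, comes from Freed [F] and Higson [Hi]. For ordinary cycles, Lemma 2 and the strategy of combining duality with a retraction are due to Baum, Oyono-Oyono, Schick and Walter [BOSW, Theorem 4.1 and Lemma 2.1]. Their strategy extends to $\mathbb Z/k$-cycles because $H$ is an open subset of a compact $\mathbb Z/k$-surface.

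## 2. Definitions

### Manifolds

A $\mathbb Z/k$-manifold is a manifold $Q$ whose boundary is identified with $k$ copies of a manifold $P$. We work with the space $M$ obtained by gluing these copies together. Its two *strata* are the singular set $\delta M=P$ and its complement $M^\circ$. Collars identify a neighbourhood of $\delta M$ with $\delta M\times T$, where $T$ is the open cone on $k$ points. Ordinary manifolds are the case $\delta M=\emptyset$.

The $\mathbb Z/k$-bundles and $\mathbb Z/k$-maps of [D1] are just vector bundles and continuous maps on the space $M$. In particular $TM$ is a vector bundle on $M$. A spin$^c$ structure on it induces the boundary spin$^c$ structure on $\delta M$.

For a $\mathbb Z/k$-manifold *with boundary*, we allow both strata to have boundary. Cutting along the singular set and rounding corners recovers the definition in [D1]. *Closed* means compact and without boundary. Components may have different dimensions, and $\dim M$ denotes the largest.

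An *embedding* $j:M\to Y$ is a topological embedding with two properties:

- It restricts to smooth embeddings $\delta M\to\delta Y$ and $M^\circ\to Y^\circ$ that are neat, meaning that $j^{-1}(\partial Y)=\partial M$ and $j$ is transverse to $\partial Y$.
- Near $\delta M$ it is the product $j|_{\delta M}\times\mathrm{id}_T$.

Metrics, boundary collars and tubular neighbourhoods are likewise taken to be products near the singular set. One constructs them on the singular set, multiplies by $T$, and extends over the other stratum, which is an ordinary manifold. Tubular neighbourhoods remain unique up to isotopy, since the usual rescaling $t^{-1}\varphi(tv)$ preserves the product form.

### Gysin maps

Write $K$ for $K^0$ with compact supports. Let $\pi:V\to M$ be a spin$^c$ bundle of even rank, and let $S^\pm$ be the duals of its half-spinor bundles. Clifford multiplication $\pi^*S^+\to\pi^*S^-$ defines the Thom class of $V$. This class is natural, and multiplicative for direct sums [ABS].

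Let $j:M\to Y$ be an embedding of spin$^c$ $\mathbb Z/k$-manifolds, of even codimension. Its normal bundle $\nu$ gets a spin$^c$ structure from $TM\oplus\nu=j^*TY$. Define
$$j_!:K(M)\to K(\nu)\to K(Y)$$
by multiplying by the Thom class and extending by zero from a tubular neighbourhood. For an open inclusion this is extension by zero. For the zero section $Y\to Y\times\mathbb R^{2m}$ it is the Bott isomorphism. We use two properties.

**(G1)** $(j'j)_!=j'_!\,j_!$.

**(G2)** $j_!$ commutes with restriction to the boundary and to the singular set.

Property (G1) holds because tubular neighbourhoods compose and Thom classes multiply. Property (G2) holds because both of them restrict.

### Cycles

A cycle for $K_n(X;\mathbb Z/k)$ is a triple $(M,E,f)$. Here $M$ is a closed spin$^c$ $\mathbb Z/k$-manifold whose components have dimension $\equiv n \pmod 2$, $E$ is a complex vector bundle on $M$, and $f:M\to X$ is continuous. Smooth and Hermitian structures on $E$ exist and are unique up to isomorphism, so we omit them. Addition is disjoint union, and there are three relations.

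- *Direct sum:* $[M,E\oplus E',f]=[M,E,f]+[M,E',f]$.
- *Bordism:* the boundary of a compact triple $(W,E,f)$ is zero. In particular only the homotopy class of $f$ matters.
- *Modification:* $[M,E,f]=[Z,\beta\otimes\pi^*E,f\pi]$ for every even-rank spin$^c$ bundle $V$ on $M$.

In the last relation, $\pi:Z\to M$ is the sphere bundle of $\mathbb R\oplus V$, with its spin$^c$ structure as the boundary of the disc bundle. The bundle $\beta$ is $\pi^*S^+$ on the northern hemisphere and $\pi^*S^-$ on the southern, glued by Clifford multiplication. This is the usual clutching description of the dual even vertical spinor bundle; see [BOSW, Definition 2.5].

The group $K_n(X)$ is defined in the same way with ordinary manifolds. The operations $r$ and $\delta$ take each relation to a relation of the same kind. They therefore define homomorphisms, natural in $X$.

For $\xi=[E]-[E']\in K(M)$ we abbreviate $[M,E,f]-[M,E',f]$ to $[M,\xi,f]$. This is well defined by the direct sum relation, and the other two relations extend by linearity.

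Let $s:M\to Z$ be the north pole section. The definitions of $\beta$ and of the Thom class give
$$\beta\cdot\pi^*\xi=s_!\xi+\pi^*(S^-\cdot\xi).\tag{1}$$
The last term extends over the disc bundle, and so does the map $f\pi$. Hence
$$[M,\xi,f]=[Z,s_!\xi,f\pi].\tag{2}$$

## 3. Two lemmas

Both lemmas, with their proofs, apply to ordinary manifolds and to $\mathbb Z/k$-manifolds alike. The first extends (2) from $s$ to any embedding.

**Lemma 2.** *Let $j:M\to Y$ be an embedding of even codimension, with $M$ and $Y$ closed and spin$^c$. For every $\xi\in K(M)$ and $g:Y\to X$,*
$$[M,\xi,gj]=[Y,j_!\xi,g].$$

*Proof.* Identify the normal bundle $\nu$ with a tubular neighbourhood in $Y$, and put
$$W=([-2,2]\times Y)\setminus\{(t,v)\in\mathbb R\times\nu:\ t^2+|v|^2<1\}.$$
Its boundary consists of $\{2\}\times Y$, $-(\{-2\}\times Y)$ and $-Z$, where $Z$ is the sphere bundle of $\mathbb R\oplus\nu$.

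The map $\mathrm{id}\times j$ embeds $[1,2]\times M$ in $W$, joining the north pole section of $Z$ to $\{2\}\times j(M)$. Pull $\xi$ back to this cylinder and push it forward to $W$. By (G2), the resulting class restricts to $j_!\xi$, $0$ and $s_!\xi$ on the three parts of the boundary.

Map $W$ to $X$ by $g\circ\mathrm{pr}_Y$. On $Z$ this map is homotopic to $gj\pi$, by shrinking $v$ to zero. The bordism relation and (2) now give
$$[Y,j_!\xi,g]=[Z,s_!\xi,gj\pi]=[M,\xi,gj].\qquad\square$$

Next we choose a space into which all cycles embed. From $S^2=\mathbb C\cup\{\infty\}$ remove the open discs of radius $1/3$ centred at $1,\dots,k$. Glue the $k$ boundary circles together by translations. The result is a closed spin$^c$ $\mathbb Z/k$-surface $\Sigma$.

Let $H\subset\Sigma$ be the open subset with positive imaginary part. Its singular set is an open semicircle, and its other stratum is the region above the graph of a continuous function. So we may fix orientation-preserving diffeomorphisms
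$$\delta H\cong\mathbb R,\qquad H^\circ\cong\mathbb R^2.\tag{3}$$

**Until the last step of Section 5, $X$ is an ordinary closed spin$^c$ manifold of even dimension.** Put
$$U_N=X\times H\times\mathbb R^N,\qquad Y_N=X\times\Sigma\times S^N.$$
When treating ordinary cycles, omit the factors $H$ and $\Sigma$. Let $i:U_N\to Y_N$ be the open inclusion and $z:U_N\to U_{N+2m}$ the zero section. Write $p$ for any projection to $X$.

**Lemma 3.** *Let $M$ be compact, let $f:M\to X$ be continuous, and let $U$ be $U_N$ or $[0,1]\times U_N$, with $N>2\dim M$. Let $C\supset\partial M$ be a closed subset, possibly empty. Suppose $j$ embeds a neighbourhood of $C$ in $U$, with $pj=f$ there. Then there is an embedding $J:M\to U$ with $J=j$ near $C$ and $pJ\simeq f$.*

*Proof.* We use the relative form of Whitney's theorem (see [M, Lemmas 6.11 and 6.12]). It says that if $\dim B>2\dim A$, a proper map of manifolds $A\to B$ that is a smooth embedding near a closed set can be approximated by a smooth embedding, without change near that set. We apply it to the interior of each stratum in turn. Properness will be automatic because $M$ is compact.

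By (3), the interior of each stratum of $U$ is the product of $X$ with a Euclidean space. We can therefore extend $j$ from a neighbourhood of $C\cap\delta M$ to a map $\delta M\to\delta U$ taking interior to interior: use $f$ for the $X$-coordinate and a cut-off function for the others. Whitney's theorem makes this map an embedding. Extend it as a product over a thin neighbourhood of $\delta M$.

Together with $j$, this defines a local embedding near the compact set $C\cup\delta M$. It is injective on that set, so it embeds a smaller neighbourhood. Its $X$-coordinate can be taken as close to $f$ as we wish. After a small homotopy of $f$, the two agree near $C\cup\delta M$.

Now extend over $M^\circ$, with values in $U^\circ$, by the same cut-off and Whitney's theorem. Sufficiently close maps to $X$ are homotopic, so $pJ\simeq f$. $\square$

## 4. The topological index is bijective

The Bott isomorphisms $z_!$ identify all the groups $K(U_N)$ with $N\equiv n\pmod 2$. Their common value is $K^{-n}(X\times H)$, or $K^{-n}(X)$ in the ordinary case.

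Given a triple $(M,\xi,f)$ of parity $n$, Lemma 3 provides an embedding $j:M\to U_N$ with $N\equiv n$ and $pj\simeq f$. Its codimension is even. Define
$$\mu(M,\xi,f)=j_!\xi\in K(U_N).$$

**Proposition 4.** *This formula defines isomorphisms*
$$\mu:K_n(X)\to K^{-n}(X),\qquad \mu:K_n(X;\mathbb Z/k)\to K^{-n}(X\times H).$$

*Proof. The map is well defined.* By (G1), replacing $j$ by $zj$ does not change $\mu$. So we may increase $N$ freely.

Let $(W,\xi,f)$ be a bordism from $M_0$ to $M_1$. For $t=0,1$, let $j_t:M_t\to U_N$ be any embedding with $pj_t\simeq f|_{M_t}$. Extend these as products to embed a collar of $\partial W$ near the two ends of $[0,1]\times U_N$. Homotope $f$ to agree with the $X$-coordinate of this embedding near $\partial W$. Lemma 3 then gives an embedding $J:W\to[0,1]\times U_N$ extending $j_0$ and $j_1$.

By (G2), the class $J_!\xi$ restricts to $(j_t)_!(\xi|_{M_t})$ on $\{t\}\times U_N$. The two restrictions are equal by homotopy invariance of $K$-theory. Taking $W$ to be a cylinder shows that $\mu$ is independent of $j$. The general case shows that it is bordism invariant.

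Clearly $\mu$ is additive in $\xi$ and under disjoint union. For a modification, choose an embedding $j:Z\to U_N$ with $pj\simeq f\pi$. Then $js$ embeds $M$, and $pjs\simeq f$. Bordism invariance removes the last term of (1), so
$$\mu(Z,\beta\cdot\pi^*\xi,f\pi)=j_!s_!\xi=(js)_!\xi=\mu(M,\xi,f).$$

*It is injective.* Lemma 2, applied to $ij:M\to Y_N$, gives
$$[M,\xi,f]=[Y_N,\ i_!(j_!\xi),\ p].$$
If $j_!\xi=0$, the right side is zero.

*It is surjective.* Let $\eta\in K(U_N)$. Since $\eta$ has compact support, $\eta=a_!\eta_0$ for the inclusion $a:O\to U_N$ of some relatively compact open set. Apply Lemma 3 with $M=Y_N$, $C=\overline O$, $f=p$ and $j=z$. For large $m$ it gives an embedding $J:Y_N\to U_{N+2m}$ with $pJ\simeq p$ and $Jia=za$. By (G1),
$$\mu[Y_N,i_!\eta,p]=(Jia)_!\eta_0=(za)_!\eta_0=z_!\eta,$$
and this is $\eta$ under our identification. $\square$

## 5. Proof of Theorem 1

**Step 1: compare with the sequence of a pair.** By (3), the closed subset $\delta U_N$ of $U_N=X\times H\times\mathbb R^N$ is $X\times\mathbb R^{N+1}$. Its complement $U_N^\circ$ is $X\times\mathbb R^{N+2}$. The $K$-theory exact sequence of the pair $(X\times H,\,X\times\delta H)$ therefore reads
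$$\cdots\to K^{-n}(X)\xrightarrow{\,d\,}K^{-n}(X)\xrightarrow{\,e\,}K^{-n}(X\times H)\xrightarrow{\,\rho\,}K^{-n-1}(X)\xrightarrow{\,d\,}\cdots\tag{4}$$
Here $e$ is extension by zero, $\rho$ is restriction, and $d$ is the connecting map.

An embedding of an ordinary manifold in $U_N^\circ$ is also an embedding in $U_N$, so $\mu r=e\mu$ by (G1). An embedding $M\to U_N$ restricts to an embedding $\delta M\to\delta U_N$, so $\mu\delta=\rho\mu$ by (G2).

**Step 2: compute $d$.** Before gluing, $H$ is the surface $H^\circ\cup A_1\cup\dots\cup A_k$, where the $A_l$ are the $k$ open semicircles. The gluing map is proper and is the identity on $H^\circ$. By naturality, $d$ is the sum of the connecting maps of the $k$ pairs $X\times(H^\circ\cup A_l,\,A_l)$, with each $A_l$ identified with $\delta H$.

Each pair $(H^\circ\cup A_l,\,A_l)$ is homeomorphic to a closed half-plane and its edge. So each summand is the suspension isomorphism, up to a sign determined by the orientations of $H^\circ$ and $A_l$. The gluing preserves boundary orientations, so all $k$ signs agree. Thus $d=\pm k$.

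By Proposition 4, the sequence in Theorem 1 is isomorphic to (4), up to this sign. Hence it is exact whenever $X$ is a closed spin$^c$ manifold of even dimension.

**Step 3: retract.** Now let $X$ be any finite CW complex. It embeds in an open set $G\subset\mathbb R^{2m}$ with a retraction $q:G\to X$ [Ha, Corollary A.10]. Choose a smooth function $\phi$ with compact support in $G$ and equal to $1$ on $X$. Let $c\in(0,1)$ be a regular value of $\phi$. Then
$$X'=\{(x,t)\in G\times\mathbb R:\ t^2=\phi(x)-c\}$$
is a compact regular level set in $\mathbb R^{2m+1}$. So it is a closed, stably parallelizable manifold of dimension $2m$, and in particular it is spin$^c$.

The maps $x\mapsto(x,\sqrt{1-c})$ and $(x,t)\mapsto q(x)$ exhibit $X$ as a retract of $X'$. By naturality, the sequence for $X$ is a direct summand of the sequence for $X'$. A direct summand of an exact sequence is exact. $\blacksquare$
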